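\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantitative Runge approximation and Voronin's theorem]{Quantitative Runge approximation and the limit in Voronin's universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the distance on a compact set between a random Euler product and a given holomorphic function has a continuous probability density. This confirms, in a stronger form, a conjecture of Lamzouri, Lester and Radziwi\l\l. It follows that the limit in Voronin's universality theorem exists for every precision $\varepsilon>0$, and we obtain a rate of convergence whose exponent is eleven times the known one. We also bound the first approximating shift by a single exponential. The main tool is a Runge type theorem with polynomial cost for Dirichlet polynomials over the primes.

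\medskip
\noindent Keywords: Voronin's universality theorem; Quantitative Runge approximation; Random Euler products; Regularity of probability laws

\medskip
\noindent MSC 2020: 11M06, 30E10, 60H07
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Voronin's theorem \cite{Vo} says that vertical shifts of the Riemann zeta function approximate every zero-free holomorphic function in the strip $D=\{s=\sigma+it\,;\,1/2<\sigma<1\}$. To state its modern form, fix a non-empty compact set $K\subseteq D$ with connected complement. Let $\cA(K)$ be the space of continuous functions on $K$ that are holomorphic in its interior, and write $\|g\|_E=\sup_E|g|$. For $f\in\cA(K)$ put
\[
d_T(\varepsilon)=\frac1T\operatorname{meas}\{\tau\in[T,2T]\,;\,\|\zeta(\cdot+i\tau)-f\|_K<\varepsilon\}.
\]
If $f$ has no zeros, then $\liminf_{T\to\infty}d_T(\varepsilon)>0$ for all $\varepsilon>0$. We refer to \cite{Mat} for the history of this result.

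Bagchi \cite{Ba} explained it by a random model. Let $X_p$, $p$ prime, be independent and uniformly distributed on the unit circle, and set
\[
Z(s)=\prod_p(1-X_pp^{-s})^{-1},\qquad Y=\|Z-f\|_K,\qquad d(\varepsilon)=\PP(Y<\varepsilon).
\]
The shifts of $\zeta$ converge in law to $Z$, so $d_T(\varepsilon)\to d(\varepsilon)$ unless $\varepsilon$ is an atom of $Y$. For this reason the existence of the limit is stated only for all but countably many $\varepsilon$, see e.g.\ \cite{LM}.

The first rate of convergence is due to Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}. Put $\sigma_K=\min_{s\in K}\re s$. For a disc $K$ centered at $3/4$ and $f$ zero-free and holomorphic on a larger disc, they obtained the error term $(\log T)^{-\sigma_K/11+o(1)}$. Since they could not exclude atoms, they had to replace the condition ``$<\varepsilon$'' by a $C^1$ weight. They conjectured that $Y$ has no atoms, and expressed the hope that it is even absolutely continuous \cite[Section 1]{LLR}. To our knowledge both questions have remained open.

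We answer them by means of quantitative Runge approximation. Debrouwere and Kalmes \cite{DK} showed for several classes of differential operators that a solution can be approximated within $\eta$ by a solution on a larger set whose size is at most a power of $1/\eta$. We carry this polynomial cost over to Dirichlet polynomials and convert it into smoothness of the law of $Y$.

\begin{theorem}\label{T1}
Let $f\in\cA(K)$. Then $Y$ is absolutely continuous. It has a density $\rho$ that is continuous on $(0,\infty)$, and $y\rho(y)$ is bounded on $[y_0,\infty)$ for every $y_0>0$. Moreover:
\begin{itemize}
\item[(i)] If $f$ is holomorphic near $K$, then $\rho$ is locally H\"older continuous on $(0,\infty)$.
\item[(ii)] If $f$ has no zeros on $K$, then $\rho>0$ on $(0,\infty)$.
\end{itemize}
\end{theorem}

Thus, in the setting of Voronin's theorem, $d$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto $(0,1)$. As Theorem \ref{T1} concerns only $Z$, it removes the exceptional values of $\varepsilon$ from every universality theorem with this limit law.

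Our second result is a rate of convergence without any weight.

\begin{theorem}\label{T2}
Let $f\in\cA(K)$ and $\varepsilon_0>0$. Then, uniformly for $\varepsilon\geq\varepsilon_0$,
\[
d_T(\varepsilon)=d(\varepsilon)+O\left(\frac{(\log\log T)^3}{(\log T)^{\sigma_K}}\right),\qquad T\to\infty.
\]
In particular, $\lim_{T\to\infty}d_T(\varepsilon)$ exists for every $\varepsilon>0$.
\end{theorem}

Up to the factor $(\log\log T)^3$, this is the discrepancy bound proved in \cite{LLR2} for the values of $\log\zeta$ at a single point. The rate is still logarithmic, and we do not determine the true one.

The same approximation result locates the first good shift.

\begin{theorem}\label{T3}
Let $U$ be an open neighborhood of $K$. There is $B=B(K,U)>0$ with the following property. If $M\geq1$, $0<\varepsilon\leq1/2$, $g$ is holomorphic on $U$ with $\|g\|_U\leq M$, and $T\geq\exp((M/\varepsilon)^B)$, then
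\[
\|\log\zeta(\cdot+i\tau)-g\|_K<\varepsilon\quad\text{for some }\tau\in[T,2T].
\]
\end{theorem}

Building on work of Good \cite{Go}, Garunk\v{s}tis \cite{Ga} obtained a doubly exponential bound on a disc of radius $10^{-4}$. See \cite{GLMSS} for related results. We make no attempt to optimize $B$. Under the Riemann hypothesis a single exponential is needed (Remark \ref{R}).

Several ingredients have predecessors. Andersson \cite{An} also avoids the usual, ineffective, rearrangement theorem by discretizing a Laplace integral over the primes. Proving the existence of densities by differentiating along admissible directions is a classical method, see \cite{DLS}. Balancing an approximate integration by parts against its cost goes back to \cite{DR,BC}. The weight in the proof of Theorem \ref{T3} is a resonator in the spirit of \cite{So}.

Section \ref{S2} collects known results and explains the strategy. Section \ref{S3} contains the Runge type theorem for Dirichlet polynomials, and Section \ref{S4} turns it into an integration by parts formula. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S5}.

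\section{Preliminaries and outline of the proof strategy}\label{S2}

The letters $C,c$ denote positive constants that may change from line to line. They may depend on data fixed in the argument at hand, but never on $\eta$, $h$, $y$ or $T$. We write $H^\infty(U)$ for the bounded holomorphic functions on $U$, and $\PP_T,\E_T$ for normalized Lebesgue measure on $[T,2T]$ and its expectation.

Our starting point is \cite[Theorem 1.2]{DK} for the Cauchy--Riemann operator, a case first proved by Petzsche \cite{Pe}. The boundary condition in \cite{DK} is met by enlarging $E$ slightly.

\begin{theorem}\label{Runge}
Let $E\subseteq\C$ be compact with connected complement and let $V\supseteq E$ be open. There are $\kappa,C>0$ such that for all $F\in H^\infty(V)$ and $\eta\in(0,1)$ there is an entire function $H$ with
\[
\|F-H\|_E\leq\eta\|F\|_V\quad\text{and}\quad\max_{|w|\leq2}|H(w)|\leq C\eta^{-\kappa}\|F\|_V.
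\]
\end{theorem}

Write $X_p=e^{i\theta_p}$ and $\partial_p=\partial/\partial\theta_p$. The series $\cL(s)=-\sum_p\log(1-X_pp^{-s})$ converges almost surely, locally uniformly for $\sigma>1/2$, and $Z=e^{\cL}$. Its convergence does not depend on finitely many $\theta_p$. On $D$ we have
\begin{equation}\label{dL}
\partial_p\cL(s)=\frac{iX_pp^{-s}}{1-X_pp^{-s}}=iX_pp^{-s}+O(p^{-2\sigma}).
\end{equation}

\begin{lemma}\label{mom}
Let $E\subseteq D$ be compact and $1\leq q<\infty$. Then $\|Z\|_E$, $\|1/Z\|_E$ and $\|\cL\|_E$ belong to $L^q$. If finitely many numbers $c_p$ satisfy $|c_p|\leq\log p$, then $\|\sum_pc_pX_p^2p^{-s}\|_E$ has $L^q$ norm at most $C(E,q)$.
\end{lemma}

\begin{proof}
By the sub-mean value inequality it suffices to bound the moments pointwise, uniformly on a slightly larger compact set. For $Z^{\pm1}$ use $\E|1-X_pp^{-s}|^{\pm q}=1+O(p^{-2\sigma})$ and Fatou's lemma. For the two sums use Khintchine's inequality.
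\end{proof}

We need two results on $\zeta$. The first follows from \cite[Lemma 1]{GS} and the zero density estimate $N(\sigma,T)\ll T^{3/2-\sigma}(\log T)^5$, exactly as in \cite[Section 4]{LLR}.

\begin{lemma}\label{short}
Let $E\subseteq D$ be compact. There are $c>0$ and $C_0\geq1$ such that for large $T$ and $Q=(\log T)^{C_0}$ the following holds for all $\tau\in[T,2T]$ outside a set of $\PP_T$-measure at most $T^{-c}$: the function $\log\zeta(\cdot+i\tau)$ is holomorphic near $E$, and
\[
\log\zeta(s+i\tau)=\sum_{p^k\leq Q}\frac{p^{-k(s+i\tau)}}{k}+O\Big(\frac1{\log T}\Big),\qquad s\in E.
\]
\end{lemma}

\begin{theorem}[{\cite[Section 2]{LLR}}]\label{cf}
Fix $\sigma_0\in(1/2,1)$. There are $c_1,c_2>0$ such that the following holds for large $T$. Let $J\leq(\log T)^{\sigma_0}$ and let $s_1,\dots,s_J\in D$ satisfy $\min_j\re s_j=\sigma_0$ and $|\im s_j|<T^{(\sigma_0-1/2)/4}$. Regard $(\log\zeta(s_j+i\tau))_j$ and $(\cL(s_j))_j$ as random vectors in $\R^{2J}$. Then their characteristic functions differ by $O(\exp(-c_2\log T/\log\log T))$ on the cube $\|u\|_\infty\leq c_1(\log T)^{\sigma_0}/J$.
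\end{theorem}

The strategy for Theorem \ref{T1} is as follows. Suppose that a vector field $v$ in the variables $\theta_p$ satisfied $vZ=Z-f$ on $K$. It would dilate $Z-f$, so that $vY=Y$ wherever the maximum is attained. Integration by parts would then give a formula for $y\rho(y)$. We construct instead, for each $\eta>0$, a field that solves this equation up to an error $\eta$ and has divergence of size $\eta^{-a}$. The exponent $a$ comes from Theorem \ref{Runge}. Because the cost is a power, we can choose $\eta$ as a power of the length of the interval on which the law of $Y$ is tested, and still gain.

\section{A quantitative Runge type theorem for Dirichlet polynomials}\label{S3}

In the next result the cost of approximation is the length of the polynomial. Its coefficients are small.

\begin{proposition}\label{P1}
Let $U$ be an open neighborhood of $K$. There are $a,C>0$ such that for all $g\in H^\infty(U)$ with $\|g\|_U\leq1$ and all $\eta\in(0,1)$ there are $\beta_p\in\C$, $p\leq N=4\eta^{-a}$, with
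\[
|\beta_p|\leq C\eta\log p\quad\text{and}\quad\Big\|g-\sum_{p\leq N}\beta_pp^{-s}\Big\|_K\leq C\eta.
\]
\end{proposition}

\begin{proof}
We may assume that $\overline U$ is a compact subset of $D$.

\textsc{Auxiliary Claim:} \emph{There is a continuous $b:[1,\infty)\to\C$ with}
\begin{equation}\label{b}
|b(x)|\leq C\min\{\eta,\eta^{-\kappa}x^{-1/2}\},\qquad\Big\|g-\int_1^\infty b(x)x^{-s}\,dx\Big\|_K\leq C\eta.
\end{equation}

\emph{Proof of the auxiliary claim.} The map $w=1/s$ sends $\{\sigma\geq1\}\cup\{\infty\}$ onto the disc $E_0=\{|w-1/2|\leq1/2\}$, and it sends $\{\sigma\geq1/2\}$ into $\{|w|\leq2\}$. Let $E$ be the union of $E_0$ and the image of $K$. Since $\{\sigma<1\}\setminus K$ is connected, so is $\C\setminus E$. Define $F(w)=w^{-2}g(1/w)$ on the image of $U$, and $F=0$ on a fixed neighborhood of $E_0$ disjoint from that image.

Take $H$ from Theorem \ref{Runge} and put $G(s)=s^{-2}H(1/s)$. Then $\|g-G\|_K\leq C\eta$ and
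\[
|G(s)|\leq C\eta|s|^{-2}\quad(\sigma\geq1),\qquad|G(s)|\leq C\eta^{-\kappa}|s|^{-2}\quad(\sigma\geq1/2).
\]
The integral
\[
b(x)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}G(s)x^{s-1}\,ds
\]
is independent of $\sigma\geq1/2$. Letting $\sigma\to\infty$ shows that it vanishes for $x<1$. The choices $\sigma=1$ and $\sigma=1/2$ give the bound for $b$. Mellin inversion gives $G(s)=\int_1^\infty b(x)x^{-s}dx$ for $\sigma>1/2$, which proves the claim.

\smallskip
Put $a=(\kappa+1)/(\sigma_K-1/2)$. By \eqref{b}, the range $x\geq\eta^{-a}$ contributes $O(\eta)$ to the integral on $K$, and so does any fixed bounded range.

Fix a large constant $x_0$ and set $r_j=x_j^{2/3}$, $x_{j+1}=x_j+3r_j$. By Ingham's theorem \cite{In}, an interval $[x,x+r)$ with $r\asymp x^{2/3}$ contains $(1+o(1))r/\log x$ primes. Hence each third of $I_j=[x_j,x_{j+1})$ contains at least $r_j/(2\log x_j)$ primes. Let $\mu_j$ and $\nu_j$ be the uniform probability measures on the primes in the first and in the last third.

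The means of $\mu_j$ and $\nu_j$ differ by at least $r_j$. So there are $\alpha_j,\alpha_j'=O(\eta r_j)$ such that $\alpha_j\mu_j+\alpha_j'\nu_j$ has the same mass and first moment as $b(x)\,dx$ on $I_j$. For those $j$ with $x_j<\eta^{-a}$, let $\beta_p$ be the mass of this measure at $p\in I_j$. Set all other $\beta_p$ equal to zero. Then $|\beta_p|\leq C\eta\log p$, and $\beta_p=0$ for $p>N$. By Taylor's formula, for $s\in K$,
\[
\Big|\int_{I_j}b(x)x^{-s}dx-\sum_{p\in I_j}\beta_pp^{-s}\Big|\leq C\eta\,r_j^3x_j^{-\sigma_K-2}\leq C\eta\,r_jx_j^{-7/6}.
\]
The sum of these errors is at most $C\eta\int_1^\infty x^{-7/6}dx$.
\end{proof}

\section{An auxiliary integration by parts formula}\label{S4}

By a \emph{vector field} we mean a finite sum $v=\sum_{p\leq N}B_p\partial_p$ with real random coefficients that, for almost every $(\theta_p)_{p>N}$, are $C^1$ functions of $(\theta_p)_{p\leq N}$. We put $\dv v=\sum_{p\leq N}\partial_pB_p$.

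\begin{proposition}\label{P2}
Let $f_1$ be holomorphic near $K$. There are $a>0$ and vector fields $v_\eta$, $\eta\in(0,1)$, such that $W_\eta=\|v_\eta Z-(Z-f_1)\|_K$ satisfies, for every $q<\infty$,
\[
\|W_\eta\|_{L^q}\leq C_q\eta\quad\text{and}\quad\|\dv v_\eta\|_{L^q}\leq C_q\eta^{-a}.
\]
\end{proposition}

\begin{proof}
Choose open sets $K\subseteq U'\Subset U\Subset D$ with $f_1\in H^\infty(U)$. The restriction map $H^\infty(U)\to H^\infty(U')$ is nuclear, as one sees from Cauchy's formula. After splitting into real and imaginary parts, we obtain functions $e_j\in H^\infty(U')$ and real-valued, $\R$-linear functionals $\lambda_j$ on $H^\infty(U)$ with
\[
\|e_j\|_{U'}\leq1,\qquad\sum_j\|\lambda_j\|<\infty,\qquad g=\sum_j\lambda_j(g)e_j\ \text{ on }U'\quad(g\in H^\infty(U)).
\]

Apply Proposition \ref{P1} to each $e_j$. We get coefficients $\beta_{j,p}$, $p\leq N=4\eta^{-a}$, with constants independent of $j$. Put
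\[
b_{j,p}=2\im(\beta_{j,p}\overline{X_p}),\qquad u_j=\sum_{p\leq N}b_{j,p}\partial_p.
\]
Then $iX_pb_{j,p}=\beta_{j,p}-\overline{\beta_{j,p}}X_p^2$. By \eqref{dL} and $\sum_pp^{-2\sigma_K}\log p<\infty$,
\[
u_j\cL=e_j-\sum_{p\leq N}\overline{\beta_{j,p}}X_p^2p^{-s}+O(\eta)\quad\text{on }K.
\]
Lemma \ref{mom} shows that $\|u_j\cL-e_j\|_K$ has $L^q$ norm at most $C_q\eta$, uniformly in $j$.

Now let $R=1-f_1/Z\in H^\infty(U)$ and
\[
v_\eta=\sum_j\lambda_j(R)u_j=\sum_{p\leq N}B_p\partial_p.
\]
The function $R$ depends smoothly on $(\theta_p)_{p\leq N}$, and $\|\partial_pR\|_U\leq C(1+\|R\|_U)$ by \eqref{dL}. Also $b_{j,p}$ depends only on $\theta_p$, and $|b_{j,p}|+|\partial_pb_{j,p}|\leq C\log p$. Hence $v_\eta$ is a vector field, and
\[
|\dv v_\eta|\leq C(1+\|R\|_U)\sum_{p\leq N}\log p\leq C\eta^{-a}(1+\|R\|_U).
\]
On $K$ we have
\[
v_\eta Z-(Z-f_1)=Z\,(v_\eta\cL-R)=Z\sum_j\lambda_j(R)(u_j\cL-e_j).
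\]
By Lemma \ref{mom}, $\|Z\|_K$ and $\|R\|_U$ have moments of all orders. Both estimates now follow from the inequalities of H\"older and Minkowski.
\end{proof}

Note that $Y>0$ almost surely. Indeed, for $s\in K$ the value $Z(s)$ is an injective function of $X_2$ when the other variables are fixed.

\begin{proposition}\label{P3}
Let $f\in\cA(K)$, let $f_1$ be holomorphic near $K$, and put $\delta=\|f-f_1\|_K$. There are $a>0$ and a real random variable $\Gamma$ with $|\Gamma-Y|\leq\delta$ such that the following holds. Let $\psi$ be a linear combination of indicator functions of bounded intervals $(y_1,y_2]$, and let $\phi(y)=\int_{-\infty}^y\psi$. Then, for all $q>1$ and $\eta\in(0,1)$,
\begin{equation}\label{ibp}
|\E[\Gamma\psi(Y)]|\leq C_q\big(\eta^{-a}\|\phi(Y)\|_{L^q}+\eta\|\psi(Y)\|_{L^q}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $s^*$ be the lexicographically first point of $K$ at which $|Z-f|$ attains its maximum. It depends measurably on $(X_p)$. Put
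\[
\omega=(Z-f)(s^*)/Y,\qquad\Gamma=\re\big(\overline\omega\,(Z-f_1)(s^*)\big).
\]
Then $|\omega|=1$ and $|\Gamma-Y|\leq\delta$.

Take $v_\eta$ from Proposition \ref{P2} and fix $(\theta_p)_{p>N}$. As a function on the remaining finite-dimensional torus, $Y$ is Lipschitz, hence differentiable almost everywhere. Consider a point of differentiability with $Y>0$, and freeze $s^*$ at its value there. The function $|Z(s^*)-f(s^*)|$ is smooth near that point and touches $Y$ from below, so the two gradients agree. Therefore
\[
v_\eta Y=\re\big(\overline\omega\,(v_\eta Z)(s^*)\big),\qquad\text{whence}\qquad|v_\eta Y-\Gamma|\leq W_\eta\quad\text{a.s.}
\]

First let $\psi$ be continuous with compact support. Integrating by parts on the torus and then over the fixed variables gives
\[
\E[\psi(Y)\,v_\eta Y]=-\E[\phi(Y)\dv v_\eta].
\]
By dominated convergence this identity extends to the step functions in the statement. Now \eqref{ibp} follows from H\"older's inequality and Proposition \ref{P2}.
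\end{proof}

\section{Quantitative universality theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $y_0>0$. By Mergelyan's theorem there are polynomials $f_1$ for which $\delta=\|f-f_1\|_K$ is arbitrarily small. For now, let $f_1$ be any function holomorphic near $K$ with $\delta<y_0$, and take $a$ and $\Gamma$ from Proposition \ref{P3}. Throughout, $y\geq y_0$ and $0<h<1$.

\textsc{Auxiliary Claim 1:} \emph{For each $\nu>0$ we have $\PP(y<Y\leq y+h)\leq C_\nu h^{1-\nu}$.}

\emph{Proof of auxiliary claim 1.} Call this probability $m$ and suppose $m>0$. Use \eqref{ibp} with $\psi=1_{(y,y+h]}$. Since $0\leq\phi\leq h$,
\[
(y_0-\delta)m\leq C_q(\eta^{-a}h+\eta m^{1/q}).
\]
Choose $\eta=cm^{1-1/q}$, with $c<1$ so small that the last term is at most half of the left-hand side. Then $m^{1+a(1-1/q)}\leq Ch$. It remains to take $q$ close to $1$.

\textsc{Auxiliary Claim 2:} \emph{The function $G(y)=\E[\Gamma1_{\{Y\leq y\}}]$ is $C^1$ on $[y_0,\infty)$. Its derivative $\gamma$ is bounded and H\"older continuous of every order $\alpha<1/(1+a)$.}

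\emph{Proof of auxiliary claim 2.} The function $G$ is bounded, and it is continuous by the first claim. Let $\psi=1_{(y,y+h]}-1_{(y+h,y+2h]}$, so that $|\phi|\leq h|\psi|$. By the first claim, $\|\psi(Y)\|_{L^q}\leq Ch^{(1-\nu)/q}$. We use \eqref{ibp} with $\eta=h^{1/(1+a)}$, with $\nu$ close to $0$ and with $q$ close to $1$. This gives
\[
|G(y+2h)-2G(y+h)+G(y)|\leq C(h\eta^{-a}+\eta)h^{(1-\nu)/q}\leq Ch^{1+\alpha}.
\]
For $D_hG(y)=(G(y+h)-G(y))/h$ it follows that
\[
|D_{2h}G(y)-D_hG(y)|\leq Ch^\alpha,\qquad|D_hG(y+h)-D_hG(y)|\leq Ch^\alpha.
\]
By the first inequality, $D_{2^{-n}}G$ converges uniformly to a bounded continuous function $\gamma$. This is the distributional derivative of $G$, so $G$ is $C^1$. Summing the first inequality over $h/2,h/4,\dots$ gives $|\gamma-D_hG|\leq Ch^\alpha$. The second one then gives $|\gamma(y+h)-\gamma(y)|\leq Ch^\alpha$.

\smallskip
Let $\mu$ be the law of $Y$. Since $|\Gamma-Y|\leq\delta$,
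\[
(y-\delta)\,d\mu\leq\gamma(y)\,dy\leq(y+\delta)\,d\mu\quad\text{on }(y_0,\infty).
\]
One choice of $f_1$ with $\delta\leq y_0/2$ shows that $\mu$ has a density $\rho$ on $(y_0,\infty)$ and that $y\rho(y)$ is essentially bounded there. For every other choice, $|y\rho-\gamma|\leq\delta\rho$ almost everywhere. Letting $\delta\to0$, we see that $y\rho$ agrees almost everywhere with a uniform limit of continuous functions. As $y_0$ is arbitrary and $Y>0$ almost surely, this proves the main assertion. For (i) take $f_1=f$, so that $y\rho=\gamma$.

We turn to (ii). Fix $y>0$. By Bagchi's description of the support of $Z$ \cite{Ba}, we have $\PP(\|Z-f_0\|_K<\varepsilon)>0$ for all zero-free $f_0\in\cA(K)$ and all $\varepsilon>0$. Taking for $f_0$ first $f$ and then a large constant, we find that $\{Y<y/2\}$ and $\{Y>2y\}$ have positive probability.

Let $E_N^-$, resp.\ $E_N^+$, be the event that some change of $(\theta_p)_{p\leq N}$ produces $Y<y/2$, resp.\ $Y>2y$. These events increase with $N$, and their unions are tail events of positive probability. By the zero-one law, $\PP(E_N^-\cap E_N^+)>0$ for some $N$.

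Fix $(\theta_p)_{p>N}$ in this event. On the remaining torus $Y$ is Lipschitz, say with constant $L$. There are a ball $\mathcal B$ and a vector $w$ with $Y<y$ on $\mathcal B$ and $Y>2y$ on $\mathcal B+w$. For $\theta\in\mathcal B$ and $h<y$, the path $\theta+tw$, $0\leq t\leq1$, spends time at least $h/(L|w|)$ in $\{y<Y\leq y+h\}$. By Fubini's theorem and translation invariance, the conditional probability of this set is at least $h\operatorname{meas}(\mathcal B)/(L|w|)$. Fatou's lemma now gives $\rho(y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\ell=\log\log T$ and $\Delta=\ell^3(\log T)^{-\sigma_K}$. For $g\in C(K)$ let
\[
\Xi(g)=\log\big(1+\|f\|_K+\|e^g-f\|_K\big).
\]
From $\|e^{\tilde g}-e^g\|_K\leq(e^{\|\tilde g-g\|_K}-1)e^{\Xi(g)}$ we see that $\Xi$ is $1$-Lipschitz.

We first reduce to $O(\ell)$ dimensions. Choose a non-degenerate closed rectangle $\mathcal R$ with $K\subseteq\mathcal R\subseteq D$ and with left side on $\sigma=\sigma_K$. Choose a closed rectangle $\mathcal R'\subseteq D$ with $\mathcal R$ in its interior. Let $s_1,\dots,s_J$ be Fekete points of $\mathcal R$, that is, points maximizing the modulus of the Vandermonde determinant. The associated Lagrange polynomials satisfy $\|l_j\|_{\mathcal R}\leq1$. For $z\in\C^J$ write $\Pi z=\sum_jz_jl_j$.

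By the Bernstein--Walsh theorem \cite{Wa} there is $\vartheta<1$ such that every $g$ holomorphic near $\mathcal R'$ lies within $C\vartheta^J\|g\|_{\mathcal R'}$, on $\mathcal R$, of a polynomial of degree less than $J$. Thus
\[
\big\|g-\Pi(g(s_j))_j\big\|_K\leq C(J+1)\vartheta^J\|g\|_{\mathcal R'}.
\]
By Lemmas \ref{mom} and \ref{short}, outside events of probability $O(1/\log T)$ both $\log\zeta(\cdot+i\tau)$ and $\cL$ are holomorphic near $\mathcal R'$ and bounded there by $(\log T)^{C}$. Take $J=\lceil C_1\ell\rceil$ with $C_1$ large. The interpolation error for both functions is then at most $1/\log T$. Let $\xi_T$ and $\xi$ be their vectors of values at the $s_j$.

Next we smooth these vectors. Apply Theorem \ref{cf} after adding a point on $\sigma=\sigma_K$, to which we give frequency zero. It shows that the characteristic functions of $\xi_T$ and $\xi$ differ by $O(e^{-c_2\log T/\ell})$ on $[-\Theta,\Theta]^{2J}$, where $\Theta=c_1(\log T)^{\sigma_K}/(J+1)$.

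Let $n=\lceil\ell\rceil$, and let $x$ be a random variable with density proportional to $(\sin x/x)^{2n}$. Its characteristic function is supported in $[-2n,2n]$, and $\PP(|x|>e)\leq Ce^{-2n}$. Let $w\in\R^{2J}$ consist of independent copies of $2nx/\Theta$, independent of everything else. Outside an event of probability $O(1/\log T)$,
\[
\|w\|_\infty\leq Cn/\Theta\quad\text{and}\quad\|\Pi w\|_K\leq CJn/\Theta\leq C\Delta.
\]

By Fourier inversion, the densities of $\xi_T+w$ and $\xi+w$ differ everywhere by at most $C\Theta^{2J}e^{-c_2\log T/\ell}$. With probability $1-O(1/\log T)$ each of the two vectors lies in a fixed cube of volume $e^{O(\ell^2)}$. Their total variation distance is therefore $O(1/\log T)$.

Outside events of probability $O(1/\log T)$, the numbers $\Xi(\log\zeta(\cdot+i\tau))$ and $\Xi(\cL)$ are within $C\Delta$ of $\Xi(\Pi(\xi_T+w))$ and $\Xi(\Pi(\xi+w))$, respectively. With $z=\log(1+\|f\|_K+\varepsilon)$ we conclude that
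\[
|d_T(\varepsilon)-d(\varepsilon)|\leq\PP\big(|\Xi(\cL)-z|\leq C\Delta\big)+O(1/\log T).
\]
At the point corresponding to $Y=y$, the density of $\Xi(\cL)$ equals $(1+\|f\|_K+y)\rho(y)$. By Theorem \ref{T1} this is bounded for $y\geq\varepsilon_0/2$. So the right-hand side is $O(\Delta)$, uniformly for $\varepsilon\geq\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $U\subseteq D$. Choose a compact set $K_1\subseteq U$ with connected complement and with $K$ in its interior, and put $\sigma_1=\sigma_{K_1}$. In this proof the constants depend only on $K_1$, $K$ and $U$. Let $P=(M/\varepsilon)^{B_1}$, where $B_1$ is a large constant. Since $M/\varepsilon\geq2$, we may assume that $P$ is as large as needed and that $P\geq M$.

The function $g_1=g-\sum_{p^k\leq P}p^{-ks}/k$ satisfies $\|g_1\|_U\leq2P$. Apply Proposition \ref{P1} on $K_1$ to $g_1/(2P)$ with $\eta=P^{-3}$, and multiply by $2P$. The resulting coefficients are $O(P^{-2}\log p)$, so those with $p\leq P$ contribute $O(1/P)$ and may be dropped. We obtain $N=4P^{3a}$ and numbers $\beta_p$ with
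\[
|\beta_p|\leq\tfrac12,\qquad\Big\|g_1-\sum_{P<p\leq N}\beta_pp^{-s}\Big\|_{K_1}\leq C/P.
\]
Put $\beta_p=0$ for $p>N$. With $n=\lceil P^3\rceil$ define
\[
W=\prod_{p\leq P}\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)X_p^k\ \prod_{P<p\leq N}\big(1+2\re(\overline{\beta_p}X_p)\big).
\]
Then $W\geq0$ and $\E W=1$. Under $W\,d\PP$ the $X_p$ are independent. For $p>P$ the mean of $X_p$ is $\beta_p$, and for $p\leq P$ the mean of $|X_p^k-1|^2$ is at most $2k/n$.

Take $Q$ from Lemma \ref{short} with $E=K_1$. We suppose $\log T\geq P^{B_2}$ for a large constant $B_2$, so that $Q\geq\max(P,N)$. Let
\[
S(s)=\sum_{p^k\leq Q}\frac{X_p^kp^{-ks}}k,\qquad u=\int_{K_1}|S-g|^2\,d\sigma\,dt.
\]
On $K_1$ we have
\[
S-g=\sum_{p^k\leq P}\frac{X_p^k-1}{kp^{ks}}+\sum_{P<p\leq Q}\frac{X_p-\beta_p}{p^s}+\sum_{\substack{P<p^k\leq Q\\k\geq2}}\frac{X_p^k}{kp^{ks}}+O\Big(\frac1P\Big).
\]
In $L^2(W\,d\PP)$, the first sum has norm at most $P\sqrt{2/n}$. The second has norm $O(P^{1/2-\sigma_1})$ by independence. The third is $O(P^{1/2-\sigma_1})$ pointwise, since there are $O(\sqrt x)$ higher prime powers up to $x$. Hence $\E[Wu]\leq CP^{1-2\sigma_1}$.

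Extend $p\mapsto X_p$ to a completely multiplicative function $X(m)$. Both $W$ and $Wu$ have the form $\sum c_{m,m'}X(m)\overline{X(m')}$, where $m$, $m'$ and $\sum|c_{m,m'}|$ are at most $Q^2\exp(P^C)$. Now substitute $X_p=p^{-i\tau}$. For $m\neq m'$ we have $|\E_T(m'/m)^{i\tau}|\leq2\max(m,m')/T$. So, if $B_2$ is large,
\[
\E_TW=1+O(T^{-1/2}),\qquad\E_T[Wu]\leq CP^{1-2\sigma_1}.
\]

Moreover, $W\leq\exp(P^C)\leq T^{c/2}$, with $c$ as in Lemma \ref{short}. The exceptional set of that lemma therefore contributes at most $T^{-c/2}$ to $\E_TW$. It follows that $u\leq CP^{1-2\sigma_1}$ for some non-exceptional $\tau$. For this $\tau$, the sub-mean value inequality gives
\[
\|\log\zeta(\cdot+i\tau)-g\|_K\leq CP^{1/2-\sigma_1}+C/\log T.
\]
This is less than $\varepsilon$ once $B_1$ is large. We may take $B=B_1B_2$.
\end{proof}

\begin{remark}\label{R}
Assume the Riemann hypothesis, let $K$ have non-empty interior, and take $g=0$. If $\tau>0$ is a shift as in Theorem \ref{T3}, then $F=(\zeta'/\zeta)(\cdot+i\tau)$ is $O(\varepsilon)$ on a fixed disc. Also $\tau\to\infty$ as $\varepsilon\to0$, because $\zeta$ is not constant. On a fixed rectangle in $\sigma>1/2$ containing that disc and the point $4$ in its interior, we have $F=O(\log\tau)$ by \cite[Chapter XIV]{Ti}. The Dirichlet series gives $|F(4)|>1/50$. By the two constants theorem, $1\leq C\varepsilon^{\vartheta}(\log\tau)^{1-\vartheta}$ for some fixed $\vartheta\in(0,1)$. Thus $\tau\geq\exp(\varepsilon^{-c})$ for small $\varepsilon$.
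\end{remark}

\begin{thebibliography}{99}
\bibitem{An} J. Andersson, \emph{Joint universality on the half plane of absolute convergence}, arXiv:2008.05947.
\bibitem{Ba} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.
\bibitem{BC} V. Bally, L. Caramellino, \emph{Convergence and regularity of probability laws by using an interpolation method}, Ann. Probab. 45 (2017).
\bibitem{DLS} Yu. A. Davydov, M. A. Lifshits, N. V. Smorodina, \emph{Local properties of distributions of stochastic functionals}, Amer. Math. Soc., 1998.
\bibitem{DK} A. Debrouwere, T. Kalmes, \emph{Quantitative Runge type approximation theorems for zero solutions of certain partial differential operators}, arXiv preprint, 2022.
\bibitem{DR} A. Debussche, M. Romito, \emph{Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise}, Probab. Theory Related Fields 158 (2014).
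\bibitem{Ga} R. Garunk\v{s}tis, \emph{The effective universality theorem for the Riemann zeta function}, Bonner Math. Schriften 360 (2003).
\bibitem{GLMSS} R. Garunk\v{s}tis, A. Laurin\v{c}ikas, K. Matsumoto, J. Steuding, R. Steuding, \emph{Effective uniform approximation by the Riemann zeta-function}, Publ. Mat. 54 (2010), 209--219.
\bibitem{Go} A. Good, \emph{On the distribution of the values of Riemann's zeta-function}, Acta Arith. 38 (1981).
\bibitem{GS} A. Granville, K. Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, in: The Riemann zeta function and related themes, Ramanujan Math. Soc., 2006.
\bibitem{In} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. 8 (1937).
\bibitem{LLR} Y. Lamzouri, S. Lester, M. Radziwi\l\l, \emph{An effective universality theorem for the Riemann zeta function}, Comment. Math. Helv. 93 (2018), 709--736; arXiv:1611.10325.
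\bibitem{LLR2} Y. Lamzouri, S. Lester, M. Radziwi\l\l, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. 139 (2019).
\bibitem{LM} A. Laurin\v{c}ikas, L. Me\v{s}ka, \emph{Sharpening of the universality inequality}, Math. Notes 96 (2014).
\bibitem{Mat} K. Matsumoto, \emph{A survey on the theory of universality for zeta and $L$-functions}, arXiv:1407.4216.
\bibitem{Pe} H.-J. Petzsche, \emph{Some results of Mittag-Leffler-type for vector valued functions and spaces of class $A$}, in: Functional analysis: surveys and recent results II, North-Holland, 1980.
\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008).
\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\bibitem{Vo} S. M. Voronin, \emph{Theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975).
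\bibitem{Wa} J. L. Walsh, \emph{Interpolation and approximation by rational functions in the complex domain}, Amer. Math. Soc., 1969.
\end{thebibliography}

\end{document}
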